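\documentclass[envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\tuple}[1]{\overline{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Impf}{\mathrm{Imp}_{\mathrm{fin}}}
\newcommand{\vc}{\mathrm{vec}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\cm}{\mathsf{m}}
\newcommand{\TwoExp}{\mathsf{2EXPTIME}}
\title{A Dichotomy for Dependency Atoms\\ in Polyteam Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polyteam semantics evaluates formulae over families of tables, and every embedded dependency gives rise to an atom of this semantics. Decidability of implication between such atoms has so far been studied one kind of atom at a time. We settle it, in the presence of inclusion atoms, for all atoms defined by single-head embedded dependencies. There are exactly two maximal decidable classes: implication is decidable if and only if all the atoms can be defined by clique-guarded rules or all can be defined by join-free rules. The analogous dichotomy holds for finite implication, and for atoms of ordinary team semantics. It follows that whenever implication is decidable, it coincides with finite implication. For atoms defined by full dependencies the criterion is itself decidable. We also give a finite axiomatisation of pure poly-independence atoms without repeated target variables.
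\end{abstract}

\section{Introduction}
In team semantics a formula is evaluated on a set of assignments, called a team \cite{hodges,vaananen}. A team can be read as a database table, and the dependence, inclusion, exclusion and independence atoms of \cite{vaananen,galliani,gv} then become familiar database dependencies. Hannula, Kontinen and Virtema \cite{hkv} extended this framework to families of tables, called polyteams. They axiomatised poly-dependence atoms and observed that every embedded dependency defines a poly-atom. The implication problems of the other poly-atoms were left for further research.

For particular atoms much is known. Functional dependencies have a decidable implication problem \cite{armstrong}, and so do inclusion dependencies \cite{cfp}, but the two together do not \cite{mitchell,cv}. Pure independence atoms can be added to inclusion dependencies without losing decidability \cite{hkl}, whereas conditional independence is undecidable on its own \cite{herrmann}. These results do not say what happens for a new atom, or for a new combination of atoms.

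The aim of this work is to find the exact boundary. We consider atoms defined by finite sets of dependencies
\[
\forall\tuple x\,\big(\phi(\tuple x)\to\eta\big),
\]
where $\phi$ is a conjunction of relational atoms and $\eta$ is an equality, the constant $\bot$, or a projection of one relational atom. The dependencies may be recursive and may use a relation symbol many times. This covers all the atoms mentioned above, all template and join dependencies, and every atom defined by universal Horn sentences whose variables occur in their premises. Inclusion atoms, the basic means of relating two tables, are always available.

We show that only two things make implication decidable. Either no dependency connects values that were not already connected (the \emph{clique-guarded} case), or no dependency passes on the result of comparing two values (the \emph{join-free} case). In both cases an exception is made for values that the dependencies force to be constant. Every other finite set of atoms has an undecidable implication problem. As an illustration, inclusion atoms and the join atoms of a fixed hypergraph have a decidable implication problem exactly when the edges are pairwise disjoint or every two vertices lie in a common edge. Another consequence is that implication, when decidable, always agrees with finite implication. This fails for other decidable classes of dependencies, such as those of bounded treewidth \cite{ot}.

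The two classes are related to known ones. The first extends frontier-guarded rules \cite{blms}, and its decidability comes from guarded negation \cite{bcs}. The second extends the joinless rules, a subclass of the sticky rules of \cite{cgp}, by equalities and by certain joins. We reduce it to the finite controllability theorem of Gogacz and Marcinkowski \cite{gm}. The closest negative results concern specific combinations, namely functional and inclusion dependencies \cite{mitchell,cv} and guarded rules with cross products \cite{bmp}. Our main contribution is to show that \emph{every} set of atoms outside the two classes contains one of these two phenomena. The proof uses the familiar device of tagging each variable of a query with its own name.

Section \ref{sec:atoms} defines the atoms and states the dichotomy. Section \ref{sec:dec} treats the decidable cases. In Section \ref{sec:wit} we show that an atom outside one of the classes has a finite witness of this fact, and in Section \ref{sec:undec} we turn witnesses into undecidability proofs. Section \ref{sec:cons} completes the proof, draws consequences, and axiomatises pure poly-independence.

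\section{From dependencies to poly-atoms}\label{sec:atoms}
We first recall how dependencies define atoms, and then introduce the two classes.

\subsection{Dependencies in polyteam semantics}
A \emph{team} is a set of assignments with a common finite domain of variables. We view it as a table and speak of its rows and columns. A \emph{polyteam} is a finite family of teams with pairwise disjoint domains. It is \emph{finite} if all its teams are. Let $\tuple x$ and $\tuple y$ be equally long tuples of columns of the teams $X_i$ and $X_j$. The \emph{poly-inclusion atom} $\tuple x\sub\tuple y$ holds if for every $s\in X_i$ there is $s'\in X_j$ with $s(\tuple x)=s'(\tuple y)$. As in \cite{hkv}, tuples may be empty and may contain repetitions. Thus $xy\sub xx$ says that $x$ and $y$ agree in every row.

A \emph{tableau} is a finite set of relational atoms whose arguments are variables. A \emph{match} of a tableau in a structure is a homomorphism into that structure. Two variables are \emph{neighbours} if they occur in a common atom. The \emph{components} of a tableau are its connected components, where atoms are adjacent if they share a variable.

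A \emph{rule} is a universally quantified implication $I\to\eta$. Its \emph{body} $I$ is a non-empty tableau. Its \emph{head} $\eta$ is $\bot$, an equality $x=y$, or a formula $\exists\tuple y\,H$, where $H$ is a relational atom in which each variable of $\tuple y$ occurs exactly once. The free variables of $\eta$ are the \emph{head variables}, and they must occur in $I$. A \emph{theory} is a finite set of rules. It is \emph{full} if it has no existential quantifiers.

\begin{definition}[Atoms of a theory]
Let $\Gamma$ be a theory. A \emph{$\Gamma$-atom} is specified by choosing, for each $r$-ary relation symbol $S$ of $\Gamma$, a team $X_i$ and tuples $\tuple x_1,\dots,\tuple x_r$ of its columns. The atom holds if $\Gamma$ is true in the structure whose elements are tuples of values and in which each $S$ is interpreted as
\[
\{(s(\tuple x_1),\dots,s(\tuple x_r))\mid s\in X_i\}.
\]
\end{definition}

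These are the generalised poly-atoms of \cite{hkv}, taken in all arities as is usual for dependency atoms.

\begin{example}\label{ex:atoms}
The standard poly-atoms are defined by the following rules.
\[
\begin{array}{ll@{\qquad}ll}
\text{inclusion:}&A(x)\to B(x)&\text{exclusion:}&A(x)\land B(x)\to\bot\\
\text{constancy:}&A(x)\land B(y)\to x=y&\text{dependence:}&A(u,x)\land B(u,y)\to x=y\\
\text{pure indep.:}&A(x)\land B(y)\to C(x,y)&\text{indep.:}&A(u,x)\land B(u,y)\to C(u,x,y)
\end{array}
\]
Theories with one relation symbol define the atoms of ordinary team semantics. For instance, $R(u,x)\land R(u,y)\to x=y$ defines dependence atoms.
\end{example}

Let $\calC$ be a finite set of theories. An input of the \emph{implication problem} $\Imp(\calC)$ is a finite set $\Sigma\cup\{\sigma\}$ of poly-inclusion atoms and $\Gamma$-atoms with $\Gamma\in\calC$. The question is whether every polyteam satisfying $\Sigma$ satisfies $\sigma$. The problem $\Impf(\calC)$ asks the same about finite polyteams.

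\subsection{Two classes of theories}
A \emph{marked rule} is a rule $I\to\eta$ together with a set $X$ of variables of $I$, which are called \emph{marked}. It holds in a structure if $I\to\eta$ holds and all matches of $I$ agree on $X$. A marked rule abbreviates finitely many rules, since the second condition says that $I\cup I'\to x=x'$ holds for $x\in X$, where $I'$ is a disjoint copy of $I$. A component of $I$ is \emph{live} if it contains a marked variable or a head variable.

\begin{definition}
A marked rule is \emph{clique-guarded} if any two distinct unmarked head variables are neighbours in its body. It is \emph{join-free} if every variable that occurs more than once in a live component is marked. A theory is clique-guarded (join-free) if it is given by marked rules that are all clique-guarded (join-free).
\end{definition}

Inclusion and exclusion belong to both classes. So does constancy, since marking $x$ and $y$ does not change its meaning. Pure independence is join-free. The rule $A(x,u)\land B(u)\to C(x)$ is clique-guarded.

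\subsection{The dichotomy}
\begin{theorem}\label{thm:main}
Let $\calC$ be a finite set of theories.
\begin{enumerate}[(1)]
\item $\Imp(\calC)$ is decidable if and only if every member of $\calC$ is equivalent to a clique-guarded theory or every member of $\calC$ is equivalent to a join-free theory. In that case $\Imp(\calC)=\Impf(\calC)$.
\item $\Impf(\calC)$ is decidable if and only if the same condition holds for equivalence over finite structures.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:dec} to \ref{sec:proof}.

\section{The decidable cases}\label{sec:dec}
We reduce the search for a counterexample to a satisfiability problem, and show that this problem has the finite model property for both classes.

\subsection{Reduction to systems}
A \emph{system} consists of finite sets of constants, ground facts, rules, and \emph{forbidden} tableaux. Here rules and tableaux may contain constants, and bodies may be empty. A \emph{model} of a system interprets the constants by distinct elements, contains the facts, satisfies the rules, and has no match of a forbidden tableau. A rule is \emph{plain} if no variable occurs twice in its body. A \emph{trap} is a set of rules $\{K\to x=c_x\mid x\in X\}$, where the $c_x$ are constants and $X$ contains every variable that occurs more than once in $K$.

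\begin{lemma}\label{lem:systems}
Suppose that the members of $\calC$ are all clique-guarded or all join-free. From $\Sigma$ and $\sigma$ one can compute exponentially many systems of polynomial size with the following property: some (finite) polyteam satisfies $\Sigma$ and violates $\sigma$ if and only if one of the systems has a (finite) model. In the clique-guarded case, any two head variables of a rule of these systems are neighbours. In the join-free case, every rule is plain or belongs to a trap.
\end{lemma}
\begin{proof}
We treat teams as relations, and poly-inclusion atoms as atoms of the theory $A(x)\to B(x)$. For each atom of $\Sigma\cup\{\sigma\}$ and each symbol $S$ of its theory, add a relation $S'$ whose columns list $\tuple x_1,\dots,\tuple x_r$. That $S'$ is the corresponding projection of the team is expressed by plain rules with one body atom. We use one rule from the team to $S'$, one from $S'$ to the team, and equalities between those columns of $S'$ that name the same variable.

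Now rewrite each marked rule over the relations $S'$, replacing each variable by a tuple of variables of the appropriate length. If the body requires two different lengths for one variable, the rule is void. If the head conflicts with the lengths in the body, it becomes $\bot$. An equality of tuples is split into equalities of components.

For each marked rule $I\to\eta$ obtained from $\Sigma$, choose one of two options. The first is to forbid $I$. The second, available if $\eta\neq\bot$, is to introduce a constant $c_x$ for each marked variable $x$ and to take the rules
\[
K\to x=c_x\quad(x\text{ marked})\qquad\text{and}\qquad K'\to\eta',
\]
where $\eta'$ results from $\eta$ by replacing each marked $x$ by $c_x$. In the clique-guarded case $K=K'=I$. In the join-free case $K$ consists of the atoms of $I$ that come from live components, and $K'$ results from $K$ by the same replacement. A structure satisfies the marked rule if and only if it satisfies one of the options for some values of the constants. Indeed, if $I$ has a match, then every match of $K$ extends to one of $I$.

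To express the failure of $\sigma$, write out its marked rules as ordinary rules and choose one of them. Replace its body variables by new constants and add the body as facts. If the head is relational, forbid it. If it is an equality, require its two constants to be distinct. Finally choose which constants are equal, and identify them. The possible choices give the systems. \qed
\end{proof}

\subsection{Clique-guarded atoms}
The logic $\mathsf{CGNFO}$ is built from atoms and equalities by $\land$, $\lor$, $\exists$ and guarded negation $\gamma\land\neg\psi$. Here $\gamma$ is a positive existential formula stating that the free variables of $\psi$ occur pairwise in common atoms. Satisfiability for $\mathsf{CGNFO}$ is in $\TwoExp$, and every satisfiable sentence has a finite model \cite{bcs}.

\begin{proposition}\label{prop:cg}
If all members of $\calC$ are clique-guarded, then $\Imp(\calC)=\Impf(\calC)$, and this problem is in $\TwoExp$.
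\end{proposition}
\begin{proof}
Take a system from Lemma \ref{lem:systems}. Treat its constants $\tuple c$ as variables and append them as extra arguments to every atom. Write each rule $I\to\eta$ as $\neg\exists\tuple x(I\land\neg\eta)$. The inner negation is guarded by the atoms of $I$. The outer negation has only $\tuple c$ free, and we guard it by a new atom $G(\tuple c)$. The same atom guards the negations of the forbidden tableaux and the inequalities between constants. Add the facts and quantify $\tuple c$ existentially. The result is a $\mathsf{CGNFO}$-sentence. It has a (finite) model if and only if the system does, as one sees by fixing a witness for $\tuple c$. \qed
\end{proof}

\subsection{Join-free atoms}
We use the following case of the theorem of Gogacz and Marcinkowski \cite{gm} on sticky rules. Let $\Pi$ be a finite set of facts and of constant-free plain rules with relational heads. If a union of conjunctive queries is false in the chase of $\Pi$, then it is false in some finite model of $\Pi$.

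\begin{proposition}\label{prop:jf}
If all members of $\calC$ are join-free, then $\Imp(\calC)=\Impf(\calC)$, and this problem is decidable.
\end{proposition}
\begin{proof}
Valid implications and finite counterexamples can both be enumerated. By Lemma \ref{lem:systems} it therefore suffices to show that a satisfiable system of plain rules and traps has a finite model. Let $M$ be a model, and regard the set $C$ of constants as a set of elements of $M$.

\smallskip\noindent\textbf{Types.}
A \emph{pattern} is a relational atom over variables and $C$, up to renaming of variables. Let $M(\alpha)$ be the set of tuples of $M$ that match the pattern $\alpha$. If $M(\alpha)\neq\emptyset$, obtain $\alpha^*$ from $\alpha$ by identifying the variables that agree throughout $M(\alpha)$, and by substituting $c\in C$ for any variable that equals $c$ throughout $M(\alpha)$. Then $M(\alpha^*)=M(\alpha)$. Call $\alpha$ \emph{closed} if $M(\alpha)\ne\emptyset$ and $\alpha^*=\alpha$. A variable of a closed pattern $\alpha$ is \emph{global} if it takes only one value on $M(\alpha)$. The set $G$ of all such values is finite and disjoint from $C$.

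A \emph{type} is a closed pattern together with a partial assignment of values from $G$ to its variables, in which every global variable is assigned its value. For each type $\gamma$ take a predicate $P_\gamma$ whose arguments are the unassigned variables. A structure for these predicates, with elements outside $C\cup G$, is \emph{decoded} by instantiating the patterns.

\smallskip\noindent\textbf{The program.}
We define a set $\Pi$ of facts and rules over the predicates $P_\gamma$. Each fact of the system is a type without variables, and we put it into $\Pi$. Now consider a plain rule and types $\gamma_1,\dots,\gamma_l$ whose patterns $\alpha_1,\dots,\alpha_l$ are variable-disjoint instances of its body atoms. Every match of the body in a decoded structure arises from such types. Since the rule is plain, \emph{every} choice of tuples from $M(\alpha_1),\dots,M(\alpha_l)$ is a match of the body in $M$.

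Suppose that the head is an equality. Its two terms then agree under every such choice. As the patterns are closed, they are the same term, or they are global variables with the same value. So the rule holds in every decoded structure.

Suppose that the head is relational, and let $\beta$ be its instance over the terms of the $\alpha_i$ and the existential variables. Every choice of tuples extends to a tuple in $M(\beta)$. This has three consequences for the variables inherited from the $\alpha_i$ when we pass to $\beta^*$. None is replaced by a constant. Two are identified only if both are global with the same value. One that becomes global was already global, with the same value. Hence there is a type $\gamma$ with pattern $\beta^*$ that keeps the assigned values of the inherited variables and assigns, in addition, just the remaining global variables. Put the corresponding rule
\[
P_{\gamma_1}(\tuple x_1)\land\dots\land P_{\gamma_l}(\tuple x_l)\to\exists\tuple y\,P_\gamma(\tuple z)
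\]
into $\Pi$. The decoding of any model of $\Pi$ satisfies the facts and all plain rules.

\smallskip\noindent\textbf{Traps and forbidden tableaux.}
Let $L$ be the chase of $\Pi$, presented as a set of derivations, which we call nodes. A node is a fact, or a rule of $\Pi$ applied to earlier nodes. In the second case it introduces new nulls for $\tuple y$. By induction on height, choose for each node $b$ with pattern $\alpha$ a tuple $h(b)\in M(\alpha)$ that agrees on the inherited variables with the tuples chosen for its premises. This gives a homomorphism from the decoding of $L$ to $M$ that fixes $C\cup G$. So the decoding has no match of a forbidden tableau.

Consider a trap $\{K\to x=c_x\mid x\in X\}$ and a match of $K$ in the decoding of $L$. By the homomorphism, any $x\in X$ whose value lies in $C\cup G$ has the value $c_x$. Suppose that some $x\in X$ is sent to a null. Choose $x$ so that the node $a$ introducing this null has least height, and let $\alpha$ be the pattern of $a$. The null belongs to a variable of $\alpha$ that is not global. Redefine $h(a)$ as a tuple of $M(\alpha)$ in which this variable differs from $c_x$, and redo the induction above $a$.

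Agreement with premises can now fail only at $a$, and the nulls that $a$ inherits were introduced at smaller height. Hence each null that is the value of a variable in $X$ still has a single image under $h$. Constants of $C$ are recorded in the patterns, and all repeated variables of $K$ lie in $X$. So $h$ yields a match of $K$ in $M$ with $x\neq c_x$, which is impossible. Thus the decoding of $L$ satisfies all traps.

Finally, the statement that a decoding violates a trap or matches a forbidden tableau is a union of conjunctive queries over the $P_\gamma$. To see this, choose a type for each atom and unify; a trap is violated when some $x\in X$ meets an argument or a value other than $c_x$. This union is false in $L$. By \cite{gm} it is false in a finite model of $\Pi$, whose decoding is a finite model of the system. \qed
\end{proof}

\section{Witnesses}\label{sec:wit}
We now show that a theory outside one of the two classes has a finite witness. Fix a theory $\Gamma$ and one of two \emph{modes}. In the unrestricted mode a \emph{model} is any model of $\Gamma$, and in the finite mode it is a finite model of $\Gamma$. A rule is \emph{valid} if it holds in all models. Equivalence of theories is understood in the same mode.

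\subsection{Basic properties}
A tableau $I$ is \emph{consistent} if it has a match in some model. Let $I$ be consistent. Variables $x$ and $y$ are \emph{merged}, written $x\approx y$, if $I\to x=y$ is valid. They are \emph{linked} if they are joined by a sequence of variables in which consecutive members are merged neighbours. A variable is \emph{rigid} if, in each model, all matches of $I$ agree on it. Merged variables are both rigid or both non-rigid.

We call $I$ \emph{reduced} if no two distinct variables are merged. Identifying merged variables gives a reduced tableau $\tuple I$ with the same matches in models. Homomorphisms between consistent tableaux preserve merging, rigidity and valid consequences, because matches can be composed with them.

\begin{lemma}\label{lem:real}
Let $E$ be consistent and reduced, and let $E\to\chi_1,\dots,E\to\chi_n$ be invalid rules. Then $E$ has an injective match in some model under which all $\chi_i$ are false.
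\end{lemma}
\begin{proof}
Take one match of $E$ in a model, one that separates each pair of variables, and one that falsifies each $\chi_i$. Rules are preserved by finite direct products, so the product of these matches is as required. \qed
\end{proof}

\begin{definition}
A \emph{determination witness} is a consistent tableau with two non-rigid variables that are merged but not linked. A \emph{product witness} is a valid rule $I\to\exists\tuple y\,H$, with $I$ consistent and reduced, that has two distinct non-rigid head variables which are not neighbours.
\end{definition}

\begin{lemma}\label{lem:nomerge}
Suppose that $\Gamma$ has no determination witness. Let $F$ be consistent and reduced, and let $h\colon E\to F$ be a homomorphism of tableaux. Assume that $h$ is injective on the variables of each atom, and that each rigid variable of $F$ has at most one preimage. Then $E$ is consistent and reduced.
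\end{lemma}
\begin{proof}
Consistency is clear. Suppose that $a\approx b$ in $E$ with $a\neq b$. Then $h(a)=h(b)$, so $h(a)$ is not rigid, and hence $a$ is not rigid. Therefore $a$ and $b$ are linked. It follows that $E$ has two distinct merged neighbours. These have the same image under $h$, a contradiction. \qed
\end{proof}

\subsection{Separating the occurrences of a variable}\label{sec:sep}
The third kind of witness shows that $\Gamma$ reacts to an equality between non-rigid values. Let $I$ be consistent. Obtain $J$ from $I$ by replacing each \emph{occurrence} of a non-rigid variable by a new variable, and let $I'$ be a copy of $I$ disjoint from $J$. Put
\[
F=\overline{J\cup I'},
\]
and let $\pi\colon F\to\tuple I$ be the natural homomorphism. We call the variables of $F$ its \emph{elements}. Write $F_J$ and $F_I$ for the images of $J$ and $I'$ in $F$. The map $\pi$ restricts to an isomorphism from $F_I$ to $\tuple I$.

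An element of $F_J$ is \emph{free} if it lies over a non-rigid variable. No free element belongs to $F_I$, because the match of $J$ can be varied while that of $I'$ is kept fixed. Let $\sim$ be the least equivalence relation on the elements of $F_J$ that relates the images of any two occurrences of the same variable of $I$. Equivalent elements have the same image under $\pi$, and non-free elements form singleton classes.

Suppose that $I$ is reduced and $I\to\exists\tuple y\,H$ is valid. A \emph{lifting} of this rule results from $\exists\tuple y\,H$ by replacing each occurrence of a head variable $x$ by some element of $\pi^{-1}(x)$. A lifting $\chi$ is \emph{valid} if $F\to\chi$ is valid. The lifting that uses only $F_I$ is always valid.

\begin{definition}
A consistent tableau $I$ is a \emph{test witness} if one of the following holds.
\begin{enumerate}[(T1)]
\item Some non-free element of $F_J$ does not belong to $F_I$.
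\item Two free elements have the same image under $\pi$ but are not related by $\sim$.
\item $I$ is reduced, (T1) fails, and some valid rule $I\to\exists\tuple y\,H$ has no valid lifting that uses only elements of $F_J$.
\end{enumerate}
\end{definition}

\subsection{Normal forms}
\begin{lemma}\label{lem:nf}
\begin{enumerate}[(a)]
\item If $\Gamma$ has no determination witness and no product witness, then it is equivalent to a clique-guarded theory.
\item If $\Gamma$ has no test witness, then it is equivalent to a join-free theory.
\end{enumerate}
If $\Gamma$ is full, then these theories can be taken to be full.
\end{lemma}
\begin{proof}
For each rule $I\to\eta$ of $\Gamma$ we give finitely many valid marked rules of the required kind that imply it. If $I$ is inconsistent, we take $I\to\bot$, which belongs to both classes. So let $I$ be consistent. We first give rules that force every match of $I$ to identify merged variables. This deals with equality heads. For a relational head it then remains to imply the rule $\tuple I\to\tuple\eta$ obtained by identifying merged variables.

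(a) Take $I\to x=y$ for all merged neighbours $x,y$. Take the same rule with $x$ and $y$ marked for all merged rigid $x,y$. These rules suffice, since merged non-rigid variables are linked. For a relational head take $\tuple I\to\tuple\eta$ with all rigid variables marked. It is clique-guarded because it is not a product witness.

(b) Since (T1) fails, each rigid variable of $I$, viewed in $J$, is merged with its copy in $I'$. It is therefore rigid in $J\cup I'$. Mark these variables of $J$. Any valid rule with body $J\cup I'$ and head variables in $J$ then becomes a valid join-free marked rule, as no component of $I'$ is live.

Take these rules with heads $j=j'$, for all variables $j,j'$ of $J$ that are merged in $J\cup I'$. A match of $I$ induces a match of $J\cup I'$. The rules force it to identify merged rigid variables because (T1) fails, and merged non-rigid variables because (T2) fails. For a relational head apply the construction to $\tuple I$. As (T3) fails, there is a valid lifting within $F_J$. Choosing preimages in $J$ gives a join-free rule that implies $\tuple I\to\tuple\eta$. \qed
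\end{proof}

\section{Undecidability}\label{sec:undec}
We keep the mode fixed. In the finite mode all polyteams are finite, and the implication problem is $\Impf$.

We reduce from two problems. The first is whether finitely many equations between words imply another equation in all semigroups. The second is whether finitely many template dependencies imply another one; these are particular rules with relational heads over one relation symbol. For each of the two problems, no decidable set contains all valid implications and excludes all implications that have a finite counterexample \cite{gurevich,gl}. It therefore suffices to map valid implications to positive inputs, and implications with a finite counterexample to negative inputs.

\subsection{Feeding a tableau}
Our teams have two special columns $\ct$ and $\cf$. Let $D\supseteq\{0,1\}$ be a finite set. A team is \emph{standard} over $D$ if all its entries lie in $D$, and $\ct=1$ and $\cf=0$ in every row.

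Let $K$ be a tableau and $R$ a team. For each variable $a$ of $K$, let $\vc(a)$ be a tuple of columns of $R$, of a length $w$ that does not depend on $a$. For each $r$-ary symbol $S$ of $\Gamma$, take a new team $Z_S$ with $r$ blocks of $w+1$ columns. Impose the $\Gamma$-atom saying that these teams form a model $Z$ whose elements are the blocks. To \emph{feed $K$ from $R$} is to impose, for each atom $S(a_1,\dots,a_r)$ of $K$, the inclusion of
\[
\vc(a_1)\,\ct\ \dots\ \vc(a_r)\,\ct
\]
in the columns of $Z_S$. Every row of $R$ then gives a match of $K$ in $Z$. Several tableaux may be fed into the same $Z$.

Each $\vc(a)$ will begin with $\ct\,\cf$, followed by a \emph{name block}. This block has one position for each variable of a fixed reduced tableau. It has $\ct$ at one position, the \emph{name} of $a$, and $\cf$ at the others. Blocks that we leave unspecified are filled with $\cf$.

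If the source teams are standard over $D$, then the fed tuples form a finite tableau $E$ whose variables are vectors over $D$. Suppose that $E$ is consistent and reduced. By Lemma \ref{lem:real} we can choose for $Z$ a model containing $E$ in which finitely many given invalid consequences of $E$ are false. We represent the elements outside $E$ by vectors $(1,0,0,\dots,0,d)$ with distinct values $d$. The last column of a block is never copied to another team. All other columns have entries in $D$, and every element that has a name belongs to $E$. We call this \emph{realising} $E$.

\subsection{Determination}
\begin{lemma}\label{lem:det}
If $\Gamma$ has a determination witness, then the implication problem of $\{\Gamma\}$ is undecidable.
\end{lemma}
\begin{proof}
Let $x\approx y$ be non-rigid and not linked in $I$. We first express that, in a team $R$, rows agreeing on $\ct\,\cf\,u$ agree on $v$. Let $\vc(z)$ have the class of $z$ in $\tuple I$ as its name. Append a position that holds $u$ if $z$ is not rigid, and a position that holds $v$ if $z\approx x$. Feed $I$ from $R$.

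Two rows that agree on $\ct\,\cf\,u$ give matches $g$ and $g'$ that agree outside the $\approx$-class of $x$. Use $g$ on the variables linked to $x$, and $g'$ on all others. This is again a match, because no atom contains both a variable linked to $x$ and another variable of its class. Since $x\approx y$, the two rows agree on $v$.

Conversely, let $R$ be standard and let $u$ determine $v$. Then $E$ consists of copies of $\tuple I$, one for each value of $u$, glued along the rigid variables. By taking products, find a model with two injective matches $g_1,g_2$ of $\tuple I$ that differ on every non-rigid variable. They agree on the rigid variables. So we obtain a match of $E$ by using $g_1$ on every copy, and also by using $g_1$ on one copy and $g_2$ on the others. These matches separate all variables of $E$. Hence $E$ is consistent and reduced, and we can realise it.

The rest is the classical reduction from semigroups, as in \cite{mitchell,cv}. Given equations and a target equation $p_0=q_0$, let $W$ be a finite prefix-closed set containing the letters and all words involved. Let $R$ have the columns $\ct,\cf$ and $x_p$ for $p\in W$. For each letter $a$, express that $\ct\,\cf\,x_\varepsilon$ determines $x_a$. Impose
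\[
\ct\,\cf\,x_p\sub\ct\,\cf\,x_\varepsilon\quad(p\in W),\qquad
\ct\,\cf\,x_p\,x_{pa}\sub\ct\,\cf\,x_\varepsilon\,x_a\quad(pa\in W),
\]
and $x_p=x_q$ for each given equation $p=q$. The conclusion is $x_{p_0}=x_{q_0}$.

For fixed values of $\ct$ and $\cf$, the letters act on the values of $x_\varepsilon$, and $x_p$ is the image of $x_\varepsilon$ under $p$. This action satisfies the given equations, so a valid implication yields the conclusion. Given a finite counterexample, adjoin an identity to it and take, for each element $s$, the standard row with $x_p=sp$. The conclusion fails in the row of the identity. \qed
\end{proof}

\subsection{Products and tests}
In a recursive theory we cannot keep the result of a rule apart from the data fed into it. We therefore allow unwanted rows in the output and recognise them by flags.

A \emph{gadget} is a finite set of atoms on one or two input teams and some new teams. Among the new teams is an output team $O$. Its columns are $\ct$, $\cf$, some \emph{flags}, and a copy of the columns of each input. A row is \emph{true} if all its flags equal its entry $\ct$. A gadget is meant to \emph{accept} certain input rows, or pairs of input rows, and it must satisfy two conditions.
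\begin{enumerate}[(G1)]
\item In every polyteam satisfying the gadget, accepted input rows with common entries $\ct,\cf$ are copied in a true row of $O$ with the same entries $\ct,\cf$.
\item For all standard inputs over $D$, the new teams can be chosen so that the gadget holds, $O$ is standard over $D$, and every true row of $O$ is a copy of accepted input rows.
\end{enumerate}
A \emph{product gadget} for teams $R$ and $R'$ accepts all pairs of rows. A \emph{test gadget} for $R$ and non-empty tuples $\tuple u,\tuple v$ of equal length accepts the rows in which $\tuple u=\tuple v$. We call these rows \emph{passing}, and the others \emph{failing}.

\begin{lemma}\label{lem:prod}
If $\Gamma$ has a product witness and no determination witness, then product gadgets can be built from $\Gamma$-atoms and poly-inclusion atoms.
\end{lemma}
\begin{proof}
Let $I\to\exists\tuple y\,H$ be the witness, with non-rigid head variables $x$ and $z$ that are not neighbours. Give each variable its own name and add a data block. This block lists all columns of $R$ in $\vc(x)$, and all columns of $R'$ in $\vc(z)$. Feed the atoms containing $z$ from $R'$ and the other atoms from $R$.

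Fix a position of $x$ and a position of $z$ in $H$. Impose an inclusion from the team of $H$ to $O$. It copies $\ct,\cf$ from the first of these positions and the data blocks from both. The two flags are the name position $x$ of the first and the name position $z$ of the second.

Two rows with common entries $\ct,\cf$ give a match of $I$ in $Z$, so (G1) follows from the validity of the rule. For (G2), map each variable of $E$ to its name. Only $x$ and $z$ can have several preimages, so Lemma \ref{lem:nomerge} applies. Realise $E$, and let $O$ consist of the copied rows. A true row comes from elements named $x$ and $z$, and these carry rows of $R$ and $R'$. \qed
\end{proof}

\begin{lemma}\label{lem:test}
If $\Gamma$ has a test witness and no determination witness, then test gadgets can be built from $\Gamma$-atoms and poly-inclusion atoms, with a number of flags that depends only on $\Gamma$.
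\end{lemma}
\begin{proof}
We use the notation of Section \ref{sec:sep} for the witness $I$. Give each element $a$ of $F$ the name $\pi(a)$, and append three blocks to $\vc(a)$.
\begin{itemize}
\item The \emph{static} position holds $\cf$ if $a$ is free, and $\ct$ otherwise.
\item If $a$ is free, the \emph{data} block lists all columns of $R$.
\item If $a$ is free, the \emph{test} block has one part for each free element $b$. This part is $\tuple v$ if $b=a$, and $\tuple u$ otherwise.
\end{itemize}
Thus a passing row gives the same vector to free elements with the same name, whereas a failing row gives distinct vectors to all free elements.

\smallskip\noindent\textbf{Cases (T1) and (T2).}
Let $O$ have one flag $\cm$, and impose the inclusion that copies each row of $R$, together with its entries $\ct,\cf$, into $O$. Read the vectors as tuples of columns of $O$. Append to $\vc(a)$ one further position for each $\sim$-class outside $F_I$. It holds $\cm$ if $a$ belongs to that class, and $\ct$ otherwise. Feed $F$ from $O$.

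In a passing row, $\sim$-equivalent elements have equal vectors. The row therefore gives a match $g$ of $I$ through $F_J$. It also gives a match $g'$ of $I$ through $F_I$. In case (T1), $g$ and $g'$ must agree on a rigid variable whose image in $F_J$ lies outside $F_I$. In case (T2), $g$ must agree on two merged variables whose occurrences lie in different $\sim$-classes. In both cases the appended positions give $\cm=\ct$. This proves (G1).

For (G2), let $O$ consist of the rows of $R$, with $\cm=1$ in passing rows and $\cm=0$ in failing rows. All rows feed the same copy of $F_I$. Through $F_J$, a passing row feeds a copy of $\tuple I$ that shares exactly its rigid variables with the copy of $F_I$. A failing row feeds an injective copy of $F$. The vectors of free elements determine their row, and the vectors of non-free elements are the same in all failing rows.

Define $h\colon E\to F$ by sending the copy of $F_I$ and the copies of $\tuple I$ onto $F_I$, and the copies fed by failing rows onto $F$. This homomorphism is injective on each copy. Only elements lying over non-rigid variables can have several preimages, and such elements are not rigid in $F$. By Lemma \ref{lem:nomerge} we can realise $E$.

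\smallskip\noindent\textbf{Case (T3).}
Now $I$ is reduced, and the non-free elements of $F_J$ are exactly the elements shared by $F_J$ and $F_I$. Call a position of $H$ a \emph{head position} if it holds a head variable. Choose a valid lifting $\chi$ for which the set $P$ of head positions holding elements of $F_J$ is maximal. By (T3) there is a head position $p\notin P$.

Feed $F_J$ from $R$ twice. The first time, use the vectors above. The second time, feed a \emph{dummy copy}, in which free elements have static position $\ct$, no data, and a test block formed with $\cf\dots\cf$ for $\tuple u$ and $\ct\dots\ct$ for $\tuple v$. Non-free elements have the same vectors both times.

Impose an inclusion from the team of $H$ to $O$ that copies $\ct$, $\cf$ and the data block from position $p$. There are two kinds of flags. For each head position, holding the variable $x$ in $H$, we take the name position $x$. For each position in $P$ we also take the static position.

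A passing row gives a match of $I$ through the first feeding, and a match of $F_J$ through the dummy copy. These agree on the rigid variables. Together they form a match of $F$ in which $F_J$ goes to the dummy copy and the rest of $F_I$ carries the row. Since $\chi$ is valid, $O$ contains a true copy of the row. This proves (G1).

For (G2), define $h\colon E\to F$ by sending the dummy copy and the copies fed by failing rows onto $F_J$, and the copies fed by passing rows onto $F_I$. As before, Lemma \ref{lem:nomerge} applies. Consider a way of filling the head positions of $H$ with variables of $E$ that makes all flags true, but in which the variable at $p$ does not carry a passing row. Its image under $h$ is a lifting with elements of $F_J$ at all positions of $P\cup\{p\}$. By maximality this lifting is invalid, so the filled head is not a valid consequence of $E$. Realise $E$ so that these finitely many formulae are false, and let $O$ consist of the copied rows. Then every true row of $O$ copies a passing row. \qed
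\end{proof}

\subsection{Simulating template dependencies}
\begin{lemma}\label{lem:sim}
Suppose that the atoms of $\calC$ provide product gadgets, and test gadgets with a fixed number $k\ge1$ of flags. Then the implication problem of $\calC$ is undecidable.
\end{lemma}
\begin{proof}
Let $T\cup\{\tau\}$ be a finite set of template dependencies over the relation symbol $Q$. Take a team $\widehat Q$ with the columns $\ct,\cf$, with $k$ flags, and with the columns of $Q$. We define $\Sigma$ as follows, using new teams for every gadget.

Consider a rule of $T$ with $l$ body atoms. Put $R_1=\widehat Q$, and for $j<l$ let $R_{j+1}$ be the output of a product gadget for $R_j$ and $\widehat Q$. A row of $R_l$ has columns for $l$ rows of $\widehat Q$, and for the flags of all stages. Apply a test gadget to $R_l$. It checks that all these flags, including those of the $l$ rows, equal $\ct$, and that the $l$ rows satisfy the equalities required by the body. Impose an inclusion from its output to $\widehat Q$. The inclusion copies $\ct$, $\cf$ and the $k$ flags, and puts the values of the head variables at their positions in the head.

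Finally take a team $R_0$ with the columns $\ct,\cf$ and one column for each body variable of $\tau$. Impose inclusions saying that the body atoms of $\tau$ occur as true rows of $\widehat Q$, with the same entries $\ct,\cf$. Let $\sigma$ be the inclusion that says the same about the head of $\tau$.

Suppose that $T$ implies $\tau$, and fix a polyteam satisfying $\Sigma$ and a row of $R_0$. The true rows of $\widehat Q$ with the entries $\ct,\cf$ of this row form a relation. By (G1) it satisfies $T$, and hence $\tau$. So $\sigma$ holds.

Suppose that a finite relation $Q$ satisfies $T$ and violates $\tau$. Let $D$ contain $0$, $1$ and its entries. Let $\widehat Q$ consist of all standard rows over $D$ that are not true, together with the true standard rows that carry a tuple of $Q$. Let $R_0$ consist of one standard row that lists a violating match. Choose the teams of the gadgets in turn by (G2).

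Consider a row of the output of a test gadget. If it is not true, then $\widehat Q$ contains a row as the final inclusion requires. If it is true, then by (G2), applied at each stage, it carries a match of the body in $Q$. The head then has a witness in $Q$, so the inclusion holds again. Thus $\Sigma$ holds and $\sigma$ fails. \qed
\end{proof}

\section{The dichotomy and its consequences}\label{sec:cons}
\subsection{Proof of the dichotomy}\label{sec:proof}
\begin{proof}[of Theorem \ref{thm:main}]
Equivalent theories define equivalent atoms. Theories that are equivalent over finite structures define atoms that are equivalent over finite polyteams. So Propositions \ref{prop:cg} and \ref{prop:jf} give decidability in both parts, and the equality in part (1).

Conversely, suppose that the condition fails in one of the modes. By Lemma \ref{lem:nf}, some member of $\calC$ has a determination witness or a product witness, and some member has a test witness. If any member has a determination witness, apply Lemma \ref{lem:det}. Otherwise Lemmas \ref{lem:prod} and \ref{lem:test} provide both kinds of gadget, and Lemma \ref{lem:sim} applies. \qed
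\end{proof}

In particular, if an implication problem is undecidable, then it is already undecidable for at most two of its theories.

\begin{corollary}\label{cor:eff}
The converses of Lemma \ref{lem:nf}(a) and (b) hold. For finite sets $\calC$ of full theories, $\Imp(\calC)$ is decidable if and only if $\Impf(\calC)$ is, and there is an algorithm that determines from $\calC$ whether this is the case.
\end{corollary}
\begin{proof}
The clique-guarded rule $A(x,u,u)\to B(x)$ has a test witness of kind (T3). Adding it to a clique-guarded theory with a determination or product witness would give a problem that is both decidable and undecidable. The join-free rule $A(x)\land B(y)\to C(x,y)$ is a product witness, and the same argument excludes test witnesses for join-free theories.

For a full theory the chase terminates, so validity is decidable and is the same in both modes. We can therefore enumerate the witnesses, and also the equivalent full clique-guarded or join-free theories. For each of the two classes, exactly one of the two searches succeeds. \qed
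\end{proof}

\begin{corollary}
Suppose that each theory in $\calC$ has only one relation symbol. Then Theorem \ref{thm:main} also holds in ordinary team semantics, where all atoms refer to a single team.
\end{corollary}
\begin{proof}
The upper bounds include the case of one team. For the lower bounds, a single team determines a polyteam by projection. Conversely, the counterexamples of Section \ref{sec:undec} have only non-empty teams: $\widehat Q$ has rows that are not true, and the single relation of each $Z$ is fed from non-empty teams. So each counterexample can be replaced by the Cartesian product of its teams. \qed
\end{proof}

\begin{example}
Poly-dependence has a determination witness, namely the body of its rule. Poly-independence and the transitivity rule $R(x,y)\land R(y,z)\to R(x,z)$ have both a product witness and a test witness. So each of the three is undecidable together with inclusion atoms. In contrast, pure poly-independence, poly-constancy, poly-exclusion and poly-inclusion are jointly decidable. They remain so if we add $A(x)\land A'(x)\land B(y)\to x=y$, in which $x$ and $y$ can be marked. They become undecidable if we add $A(x)\land A'(x)\to B(x)$.
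\end{example}

\begin{example}
Take a hypergraph on $\{1,\dots,n\}$ with at least two edges, which cover all vertices and are pairwise incomparable. Its join dependency has the head $R(x_1,\dots,x_n)$ and one body atom for each edge. This atom has $x_i$ at the positions $i$ of the edge and new variables elsewhere. The rule is join-free if the edges are pairwise disjoint. It is clique-guarded if every two vertices lie in a common edge.

In all other cases implication is undecidable. Indeed, there are no merged or rigid variables, and the rule is a product witness. Moreover, some connected component of the hypergraph is not contained in an edge. In the chase of $J\cup I'$, a row that has a variable of $J$ on this component agrees there with a single row of $J$. No such row lifts the head, so (T3) holds. Thus, in the presence of inclusion atoms, the cyclic hypergraph $\{12,23,13\}$ is decidable, while the acyclic hypergraph $\{12,13\}$ is not.
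\end{example}

\subsection{Axioms for pure poly-independence}
An axiomatisation of pure poly-independence atoms was asked for in \cite{hkv}. Theorem \ref{thm:main} gives a decision procedure for all such atoms. When no column of the target team is repeated, three rules suffice.

Write such an atom as $(i,j,k,g)$. Here $g$ is a partial map that sends columns of $X_k$ to pairs $(y,1)$, with $y$ a column of $X_i$, or to pairs $(y,2)$, with $y$ a column of $X_j$. The atom says that for all $s_1\in X_i$ and $s_2\in X_j$ there is $s\in X_k$ such that $s(v)=s_e(y)$ whenever $g(v)=(y,e)$.

\begin{definition}[Axioms for pure poly-independence]\label{def:ax}
\begin{itemize}
\item Reflexivity: $(i,j,i,g)$ if $g(v)=(v,1)$ throughout, and $(i,j,j,g)$ if $g(v)=(v,2)$ throughout.
\item Weakening: from $(i,j,k,g)$ infer $(i,j,k,g')$ for any restriction $g'$ of $g$.
\item Composition: from $(i,j,l_1,g_1)$, $(i,j,l_2,g_2)$ and $(l_1,l_2,k,g)$ infer $(i,j,k,g')$. Here $g'(v)=g_e(y)$ if $g(v)=(y,e)$ and $g_e(y)$ is defined, and $g'(v)$ is undefined otherwise.
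\end{itemize}
\end{definition}

\begin{theorem}
The rules of Definition \ref{def:ax} are sound and complete for finite and for unrestricted implication between these atoms.
\end{theorem}
\begin{proof}
Soundness is immediate. Suppose that $\Sigma$ finitely implies $(i,j,k,g_0)$, and consider only the teams and columns that occur in these atoms. Let $X_l$ consist of the maps $g$ for which $(i,j,l,g)$ is derivable, each extended to a row by a new value $*$. By Composition this finite polyteam satisfies $\Sigma$. By Reflexivity it contains the rows $s_1\in X_i$ and $s_2\in X_j$ given by $s_e(y)=(y,e)$. Applying $(i,j,k,g_0)$ to these rows gives a derivable atom $(i,j,k,g)$ in which $g$ extends $g_0$. Weakening completes the derivation. \qed
\end{proof}

\section{Conclusion}
We have determined which sets of atoms defined by single-head embedded dependencies have a decidable implication problem together with inclusion atoms. The atoms must all be clique-guarded or all be join-free. Outside these classes the atoms either express functional dependence, or they can both form products and test equalities.

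Some questions remain open. Our gadgets read the result of a rule from one atom in which no existential variable is repeated, so the theorem does not cover heads with several atoms sharing existential variables. It also says nothing about implication without inclusion atoms, where functional dependencies are decidable. Finally, the proof for join-free atoms gives no complexity bound, and it would be interesting to classify the complexity of the problems within each of the two classes.

\end{document}
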